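\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\bicat}{\mathbf{Bic}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
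\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Formality for gerbes and its exact obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypothesis of an integrable complement from the formality theorem for gerbes: the Hochschild complex of a gerbe is equivalent, as a homotopy Gerstenhaber algebra, to the deformation algebra of a Dirac structure. We then prove a converse. For a Levi flat distribution, this sheaf of homotopy Gerstenhaber algebras determines the de Rham class of the gerbe. The underlying sheaf of DGLA determines it exactly up to a scalar and up to products of the first Chern class with classes of degree one.
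\end{abstract}

\maketitle

\section{Introduction}

This paper extends the formality theorem for gerbes of P.~Bressler, A.~Gorokhovsky, R.~Nest and B.~Tsygan \cite{BGNT} to arbitrary involutive distributions, and determines when the twist which appears in that theorem can be removed.

Let $X$ be a connected $C^\infty$ manifold and $\cP$ an involutive complex distribution of corank $n\geq1$. Call $\cP$ \emph{admissible} if it is integrable and satisfies the Dolbeault lemma. In that case a twisted form $\cS$ of the sheaf $\cO_{X/\cP}$ of $\cP$-invariant functions, that is, an $\cO_{X/\cP}^\times$-gerbe, has a class $[\cS]\in H^3(X;F_{-1}\Omega^\bullet_X)$. It also has a sheaf of Hochschild cochains $\cG_\cS$, and the differential graded Lie algebra (DGLA) $\fg_\cS=\Gamma(X;\cG_\cS)[1]$ controls the $2$-groupoid $\Def(\cS)$ of deformations of $\cS$.

The main theorem of \cite{BGNT} describes $\Def(\cS)$ by an $L_\infty$-algebra of multivector fields twisted by a $3$-form $H$ representing $[\cS]$. It assumes that $\cP$ has an \emph{integrable complement}. This fails already for some fibre bundles (Remark \ref{bott}), and without it the $L_\infty$-algebra of \cite{BGNT} is not defined.

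We use instead the Dirac structure $\cP\oplus\cP^\perp$ in the $H$-twisted Courant algebroid. Its deformations are governed by unary, binary and ternary brackets on $\cA=\bigwedge(\cP^\vee\oplus\cT_X/\cP)$. Write $\cA_H$ for $\cA$ with these brackets and the wedge product, and put $\fs(\cP)_H=\Gamma(X;\cA_H)[1]$. When there is an integrable complement this is the algebra of \cite{BGNT}. The twisted Hochschild complex makes sense for every involutive $\cP$ and every closed $H\in\Gamma(X;F_{-1}\Omega^3_X)$; see Section \ref{s:jets}.

\begin{thm}\label{thmA}
For every involutive $\cP$ and every such $H$, the twisted Hochschild complex is quasi-isomorphic to $\cA_H$ as a sheaf of homotopy Gerstenhaber algebras, and likewise on global sections. If $\cP$ is admissible and $H$ represents $[\cS]$, there is an equivalence
\[
\Def(\cS)(R)\cong\bicat\Pi_2\bigl(\Sigma(\fs(\cP)_H\otimes\fm_R)\bigr),
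\]
natural in the Artin algebra $R$ with maximal ideal $\fm_R$.
\end{thm}

Here $\bicat\Pi_2\Sigma$ is the extension of the Deligne $2$-groupoid to nilpotent $L_\infty$-algebras used in \cite{BGNT}.

A twisted model does not by itself show that $\cG_\cS$ fails to be formal, and \cite{BGNT} does not decide when it fails. We answer this for \emph{Levi flat} distributions, those for which $\cP\cap\overline\cP$ is a sub-bundle and $\cP+\overline\cP$ is involutive. This is condition (3.1) of \cite{BGNT}. It covers $\cP=0$, complex structures, real foliations and transversely holomorphic foliations. Let $c_1\in H^2(X;F_{-1}\Omega_X^\bullet)$ be the first Chern class of the transverse canonical bundle.

\begin{thm}\label{thmB}
Let $\cP$ be Levi flat and let $\cS,\cS'$ be twisted forms of $\cO_{X/\cP}$.
\begin{enumerate}
\item The sheaves of homotopy Gerstenhaber algebras $\cG_\cS$ and $\cG_{\cS'}$ are quasi-isomorphic if and only if $[\cS']=[\cS]$.
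\item The sheaves of DGLA $\cG_\cS[1]$ and $\cG_{\cS'}[1]$ are quasi-isomorphic if and only if
\[
[\cS']\in\lambda[\cS]+c_1\cup H^1(X;\C)\quad\text{for some }\lambda\in\C^\times.
\]
\end{enumerate}
In particular, $\cG_\cS$ is formal if and only if $[\cS]=0$, whereas $\cG_\cS[1]$ is formal as a sheaf of DGLA if and only if $[\cS]\in c_1\cup H^1(X;\C)$.
\end{thm}

The two criteria do differ. On a compact complex surface with ample canonical bundle, \emph{every} gerbe has a formal DGLA and has the same deformation functor as the trivial gerbe (Remark \ref{surfaces}). For $\cP=0$, global sections already carry all the information.

\begin{thm}\label{thmC}
Let $\cS,\cS'$ be gerbes on connected $C^\infty$ manifolds $X,X'$ of positive dimension, with $\cP=0$. The DGLA $\fg_\cS$ and $\fg_{\cS'}$ are quasi-isomorphic if and only if there are a diffeomorphism $\phi\colon X\to X'$ and $\lambda\in\C^\times$ with $\phi^*[\cS']=\lambda[\cS]$ in $H^3(X;\C)$. For homotopy Gerstenhaber algebras the same holds with $\lambda=1$. In particular, $\fg_\cS$ is formal if and only if the Dixmier--Douady class vanishes in $H^3(X;\C)$.
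\end{thm}

In both theorems quasi-isomorphisms are only required to be $\C$-linear. They need not be continuous or given by differential operators. The converse statements concern the algebras themselves; we do not claim that the functor $\Def(\cS)$ on ordinary Artin algebras determines them.

The analytic input to Theorem \ref{thmA} is the formality theorem for jets of \cite{BGNT}, which rests on \cite{DTT}. Without a twist, formality was proved for Lie pairs by H.-Y.~Liao, M.~Sti\'enon and P.~Xu \cite{LSX}, with $L_\infty$-structures obtained by homotopy transfer \cite{BSX}. Untwisted Gerstenhaber formality for Lie algebroids is in \cite{CV}. P.~\v Severa \cite{Se} attached an algebroid stack to a formal deformation of a regular Dirac structure, without classifying the stacks. The brackets on $\cA$ are those of \cite{Ro,FZ,GMS}. Our comparison morphism is a critical value, a device taken from Th.~Voronov's nonlinear pullbacks \cite{V}.

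The converse rests on the cohomology of vector fields with coefficients in functions. For differential cochains this is classical \cite{Lo,DL}, and we need its low degree part for arbitrary cochains. The idea of showing algebraically that a cocycle is a differential operator occurs in the work of S.~Skryabin \cite{Sk}. Recovering a manifold from its vector fields goes back to \cite{PS}.

Section \ref{s:jets} collects what we need about jets. Section \ref{s:dirac} defines $\cA_H$, and Section \ref{s:formality} compares it with the Hochschild complex. Section \ref{s:homology} contains the computations with vector fields, which are applied in Section \ref{s:obstruction} to prove Theorems \ref{thmB} and \ref{thmC}. Section \ref{s:def} treats deformations of algebroid stacks.

\section{Jets in the presence of a distribution}\label{s:jets}

Manifolds are second countable. Functions, forms and vector fields are complex valued, and unadorned tensor products of vector spaces are over $\C$. Two algebras are \emph{quasi-isomorphic} if a chain of quasi-isomorphisms joins them. By the bar--cobar construction, which commutes with stalks, it makes no difference whether homotopy morphisms are allowed in the chain.

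\subsection{Distributions}
Put $\cN=\cT_X/\cP$, and let $F_{-1}\Omega_X^\bullet$ be the differential ideal generated by $\cP^\perp$. For admissible $\cP$, the transverse de Rham complex $\Omega^\bullet_{X/\cP}$ resolves $\C$, and $\Omega^{\geq1}_{X/\cP}\to F_{-1}\Omega^\bullet_X$ is a quasi-isomorphism \cite[Section 3]{BGNT}.

A Levi flat distribution is admissible \cite{Ra}. By \cite{N} it is spanned, in suitable local coordinates $(u,z,w)\in\mathbb R^a\times\C^b\times\mathbb R^c$, by the fields $\partial/\partial\bar z$ and $\partial/\partial w$. We call $t=(t_1,\dots,t_n)=(u,z)$ a \emph{transverse chart}.

\subsection{Jets}
Let $\cJ$ be the sheaf of $\infty$-jets of functions which are annihilated by the jets of sections of $\cP$. For integrable $\cP$ this is $\cJ_{X,\cP}$ of \cite{BGNT}. Let $\cI\subset\cJ$ be the augmentation ideal and $\overline\cJ=\cJ/\cO_X$.

By the formal Frobenius theorem, $\cI/\cI^2=\cP^\perp$, and $\cJ=\cO_X[[y^1,\dots,y^n]]$ locally, where the $y^i\in\cI$ lift a frame $\psi^i$ of $\cP^\perp$. The algebra of fibrewise multivector fields is $V(\cJ)=\cJ[\eta_1,\dots,\eta_n]$, with $\eta_i=\partial/\partial y^i$ of degree one. Write $\DR(-)=\Omega_X^\bullet\otimes_{\cO_X}(-)$. The canonical flat connection has the local form
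\begin{equation}\label{connection}
\nabla=d+[\Theta,\cdot\,],\qquad d\Theta+\tfrac12[\Theta,\Theta]=0,\qquad \Theta|_{y=0}=-\psi^i\eta_i=\eta_i\psi^i,
\end{equation}
where $\Theta\in\Omega^1_X\otimes_{\cO_X} V^1(\cJ)$ and $d$ kills $y$ and $\eta$. Repeated indices are summed.

A \emph{twist} is a section $B\in\Gamma(X;\Omega^2_X\otimes_{\cO_X}\cI)$ such that $H=\nabla B$ lies in $\Omega^3_X$. It defines a differential graded Gerstenhaber algebra and a twisted Hochschild complex,
\[
\cV_B=\bigl(\DR(V(\cJ)),\nabla+[B,\cdot\,]\bigr),\qquad
\cG_B=\bigl(\DR(C^\bullet(\cJ)),\nabla+\delta+[B,\cdot\,]\bigr).
\]
Here $C^\bullet(\cJ)$ consists of continuous $\cO_X$-multilinear cochains. The brace operations make $\cG_B$ a homotopy Gerstenhaber algebra.

Let $\sigma\colon\cV_B\to\cA=\bigwedge(\cP^\vee\oplus\cN)$ be the quotient by the ideal generated by the $y^i$ and the $\psi^i$.

\begin{lemma}\label{koszul}
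The kernel of $\sigma$ is a subcomplex, and its sections over any open set are acyclic.
\end{lemma}
\begin{proof}
The differential is a derivation, and it preserves the ideal by \eqref{connection} and the involutivity of $\cP$. Filter by the order in $y$ plus the degree of forms. This filtration is complete. The associated graded differential is the $\cO_X$-linear Koszul differential $-\psi^i\partial/\partial y^i$, which is acyclic on the ideal $(y,\psi)$.
\end{proof}

\begin{lemma}\label{classes}
The map $B\mapsto\nabla B$ induces an isomorphism $H^2(X;\DR(\overline\cJ))\cong H^3(X;F_{-1}\Omega_X^\bullet)$. Every closed $H\in\Gamma(X;F_{-1}\Omega^3_X)$ equals $\nabla B$ for some twist $B$.
\end{lemma}
\begin{proof}
By Lemma \ref{koszul} the complex $F_{-1}\Omega_X^\bullet\oplus\DR(\cI)$ is acyclic. It contains $F_{-1}\Omega^\bullet_X$ with quotient $\DR(\overline\cJ)$, and our map is the connecting homomorphism. Acyclicity also gives $H=\nabla B'$ with $B'|_{y=0}\in F_{-1}\Omega^2_X$. The map $\beta\mapsto(\nabla\beta)|_{y=0}$ is an $\cO_X$-linear surjection $\Omega_X^1\otimes_{\cO_X}\cI\to F_{-1}\Omega^2_X$. So $B=B'-\nabla\beta$ is a twist for a suitable $\beta$.
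\end{proof}

Let $\cP$ be admissible. Then $\DR(\overline\cJ)$ resolves $\cO_{X/\cP}/\C$, and on this subsheaf the connecting map of the lemma is $-d$. The logarithm of the class of a gerbe $\cS$ lies in $H^2(X;\cO_{X/\cP}/\C)$. Choose a twist $B$ representing it, and put $\cG_\cS=\cG_B$ and $[\cS]=[\nabla B]$. Up to a universal sign, $[\cS]$ is $d\log$ of the class of $\cS$, as in \cite{BGNT}. Similarly $c_1$ is $d\log$ of the class of $\Omega^n_{X/\cP}$.

Filtering by multivector degree shows that the cohomology sheaf of $\cV_B$ is the Gerstenhaber algebra $V(\cO_{X/\cP})$ of transverse multivector fields. The identification takes a cocycle to its component of form degree zero. The algebra $\cV_0$ is quasi-isomorphic to its cohomology via $j^\infty$.

\subsection{Formality for jets}
We use the following result.

\begin{thm}[{\cite[Section 4.3]{BGNT}}]\label{jets}
The sheaves $\cG_B$ and $\cV_B$ are quasi-isomorphic as homotopy Gerstenhaber algebras, and $\cG_B[1]$ and $\cV_B[1]$ are quasi-isomorphic as DGLA. The same holds for global sections.
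\end{thm}

It is stated in \cite{BGNT} for admissible $\cP$. The proof applies the quasi-isomorphisms of \cite{DTT} over $\cO_X$, observes that they commute with $\nabla$ and with insertion of functions, and filters by the degree of forms. It uses only that $\cJ$ is locally $\cO_X[[y]]$ with a flat connection by derivations. It therefore holds for all involutive $\cP$.

\section{$L_\infty$-structures on transverse multivectors}\label{s:dirac}

\subsection{Generating functions}
Let $E$ be a graded vector space or a sheaf of such. Let $\fr$ run through the finite dimensional nilpotent graded commutative algebras. Symmetric operations $\ell_k$ of degree one on $E[2]$ are encoded by the natural maps
\[
\sF\colon(\fr\otimes E)^2\to(\fr\otimes E)^3,\qquad \sF(S)=\sum_{k\geq1}\tfrac1{k!}\ell_k(S,\dots,S).
\]
Denote by $\sF'_S$ the derivative at $S$, acting on $(\C\oplus\fr)\otimes E$. The $\ell_k$ form an $L_\infty$-structure on $E[1]$ exactly when $\sF'_S(\sF(S))=0$. In the same way, an $L_\infty$-morphism is a natural map $\Phi=\sum\Phi_k/k!$ with $\Phi'_\gamma(\sF(\gamma))=\sF(\Phi(\gamma))$.

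\begin{lemma}\label{gerst}
Suppose $E$ is a graded commutative algebra with an $L_\infty$-structure on $E[1]$ such that every $\sF'_S$ is a derivation. Then the product and the $\ell_k$ make $E$ a homotopy Gerstenhaber algebra. An $L_\infty$-morphism between two such algebras, all of whose derivatives $\Phi'_\gamma$ are multiplicative, is a morphism of homotopy Gerstenhaber algebras.
\end{lemma}
\begin{proof}
In $\mathrm{coComm}(\mathrm{coLie}(E[1])[1])$, give a product of Lie words of lengths $p_1,\dots,p_k$ the weight $\sum(p_i-1)$. The $\ell_k$ define a coderivation $M_0$ of weight $0$, the product defines a coderivation $M_1$ of weight $-1$, and the $\Phi_k$ define a coalgebra map of weight $0$. The required identities may be tested after projection to the cogenerators, which have weight $0$.

Thus $(M_0+M_1)^2=0$ is tested in weights $0$, $1$ and $2$. There it gives the $L_\infty$-relations, the Leibniz rule and associativity. Compatibility with $\Phi$ is tested in weights $0$ and $1$. In weight $1$ it reads
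\[
\Phi_{k+1}(ab,c_1,\dots,c_k)=\sum_{I\sqcup J=\{1,\dots,k\}}\pm\Phi_{|I|+1}(a,c_I)\,\Phi_{|J|+1}(b,c_J),
\]
which is the multiplicativity of $\Phi'_\gamma$.
\end{proof}

\subsection{The algebra $\cA_H$}
Choose any complementary sub-bundle $\cQ$ to $\cP$. Let $\theta^a$ be a frame of $\cQ^\perp\cong\cP^\vee$, and let $\xi_i$ be the frame of $\cN$ dual to $\psi^i$. Then
\[
\cA=\cO_X[\theta,\xi]\ \subset\ \cO_X[\theta,\psi,\xi]=\Omega_X^\bullet\otimes_{\cO_X}\textstyle\bigwedge\cN,
\]
with all generators of degree one. Partial derivatives act from the left.

For $S\in(\fr\otimes\cA)^2$ put $G_S=\xi_i\psi^i+S$. Let $e_S$ be the algebra retraction onto $(\C\oplus\fr)\otimes\cA$ which sends $\psi^i$ to $-\partial S/\partial\xi_i$. It kills each $\partial G_S/\partial\xi_i$. For a closed $H\in\Gamma(X;F_{-1}\Omega_X^3)$ define
\begin{equation}\label{FH}
\sF_H(S)=e_S(dG_S-H),
\end{equation}
where $d\xi_i=0$. A change of frame alters $dG_S$ by a combination of the $\partial G_S/\partial\xi_i$, so $\sF_H$ is globally defined.

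Since $d\psi^i$ and $H$ lie in $F_{-1}\Omega^\bullet_X$, we have $\sF_H(0)=0$. Inspection shows that $\sF_H$ has degree at most three in $S$. By the chain rule, $(\sF_H)'_S(v)$ is the sum of $e_S(dv)$ and a combination of the $\partial v/\partial\xi_i$, so it is a derivation in $v$. The $L_\infty$-relations will follow from Theorem \ref{compare}. We denote the resulting algebra by $\cA_H$.

\begin{remark}\label{dirac}
Suppose $\cP$ and $\cQ$ are integrable. Then the frames $\theta^a,\psi^i$ may be taken closed, and
\[
\sF_H(S)=\bar\partial S+\tfrac12[S,S]-e_S(H).
\]
The component of $H$ of type $(k,3-k)$ contributes the $k$-ary contraction with $H$. Up to sign conventions this is the structure of \cite[Section 5.4]{BGNT}.

In general, $G_S$ is a generating family for the graph of $S$ over $(\cP\oplus\cP^\perp)[1]\subset T^*[2]T[1]X$. Formula \eqref{FH} is the restriction of the cubic Hamiltonian of the Courant algebroid to this graph. Hence the $\ell_k$ are the derived brackets of \cite{Ro,FZ} for the complement $\cQ\oplus\cQ^\perp$, and Maurer--Cartan elements are Dirac structures deforming $\cP\oplus\cP^\perp$. The proofs below do not use this interpretation.
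\end{remark}

\section{Formality for an involutive distribution}\label{s:formality}

\begin{thm}\label{compare}
Let $B$ be a twist and $H=\nabla B$. Then $\cA_H$ is a homotopy Gerstenhaber algebra, and $\sigma$ extends to a morphism $\Phi\colon\cV_B\to\cA_H$ of sheaves of homotopy Gerstenhaber algebras. It is a quasi-isomorphism on sections over every open set.
\end{thm}
\begin{proof}
For $\gamma\in(\fr\otimes\cV_B)^2$ write $\gamma_0(\theta,\psi,\eta)=\gamma|_{y=0}$, and put
\[
G^\gamma=\eta_i\psi^i+\gamma_0,\qquad U=G^\gamma-\xi_i\psi^i.
\]
The critical point equations for $U$ in the variables $\eta,\psi$ are
\[
\psi^i=-\partial\gamma_0/\partial\eta_i,\qquad \eta_i=\xi_i+\partial\gamma_0/\partial\psi^i.
\]
As $\fr$ is nilpotent, iteration gives a unique solution in $(\C\oplus\fr)\otimes\cA$. Let $e^\gamma$ be the algebra homomorphism which substitutes this solution, and define
\[
\Phi(\gamma)=S=e^\gamma(U).
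\]
The construction is independent of frames and natural in $\fr$.

Because we evaluate at a critical point, the derivative of $S$ in any remaining parameter is $e^\gamma$ of the corresponding derivative of $U$. Let $\partial_\mu$ be coordinate vector fields on $X$, acting on coefficients. We obtain
\begin{equation}\label{envelope}
\partial_\mu S=e^\gamma(\partial_\mu G^\gamma),\qquad
\frac{\partial S}{\partial\theta^a}=e^\gamma\Bigl(\frac{\partial G^\gamma}{\partial\theta^a}\Bigr),\qquad
\frac{\partial S}{\partial\xi_i}=-e^\gamma(\psi^i),
\end{equation}
and $\Phi'_\gamma(v)=e^\gamma(v_0)$. In particular $\Phi'_\gamma$ is multiplicative and $\Phi'_0=\sigma$.

The last identity in \eqref{envelope} says that $e_S$ and $e^\gamma$ agree on $\Omega^\bullet_X$. The equation $e^\gamma(\partial U/\partial\psi^i)=0$ gives
\[
e^\gamma(\partial G^\gamma/\partial\psi^i)=-\xi_i=\partial G_S/\partial\psi^i.
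\]
Since $d=dx^\mu\partial_\mu+d\theta^a\,\partial/\partial\theta^a+d\psi^i\,\partial/\partial\psi^i$, we conclude that $e_S(dG_S)=e^\gamma(dG^\gamma)$. Therefore
\begin{equation}\label{step}
\sF_H(S)=e^\gamma(dG^\gamma-H).
\end{equation}

Now let $\sF(\gamma)=\nabla\gamma+[B,\gamma]+\frac12[\gamma,\gamma]$ and $Y=\Theta+B+\gamma$. By \eqref{connection},
\[
dY+\tfrac12[Y,Y]=H+\sF(\gamma),\qquad Y|_{y=0}=G^\gamma.
\]
The Schouten square $[Y,Y]$ lies in the ideal generated by the $\partial Y/\partial\eta_i$, and $e^\gamma$ kills the $\partial G^\gamma/\partial\eta_i$. Set $y=0$, apply $e^\gamma$, and use \eqref{step}. The result is
\[
\sF_H(\Phi(\gamma))=e^\gamma(\sF(\gamma)_0)=\Phi'_\gamma(\sF(\gamma)).
\]

The map $\Phi$ is locally surjective, since $\gamma=S(\theta,\eta)$ is sent to $S(\theta,\xi)$. The odd vector fields $\sF$ and $\sF_H$ are $\Phi$-related and the first has square zero, hence so does the second. Lemma \ref{gerst} now gives the Gerstenhaber statements, and Lemma \ref{koszul} shows that $\sigma$ is a quasi-isomorphism.
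\end{proof}

Lemma \ref{classes} and Theorems \ref{jets} and \ref{compare} prove the first assertion of Theorem \ref{thmA}. They also show that $\cA_H$ is independent of $\cQ$ up to quasi-isomorphism.

\begin{remark}\label{bott}
Let $\pi\colon X\to\C\mathbb P^4$ be the unit sphere bundle of $\cO(1)\oplus\mathbb R$, and let $\cP$ be the complexified vertical bundle. It is Levi flat of rank two. Suppose it had an involutive complement $\cQ$. Bott's vanishing argument, applied to $\cT_X/\cQ\cong\cP$, would kill all Chern polynomials of $\cP$ of cohomological degree above four. But $c_2(\cP)^2=\pi^*c_1(\cO(1))^4\neq0$. The same holds on $X\times S^3$, which carries gerbes with nonzero class. So Theorem \ref{thmA} covers cases which \cite{BGNT} does not.
\end{remark}

\section{Homology of vector fields in low degrees}\label{s:homology}

We treat two situations together.
\begin{itemize}
\item[(L)] $\cP$ is Levi flat, and $\cO=\cO_{X/\cP}$ and $\cT=\cT_{X/\cP}$ are the sheaves of transverse functions and vector fields.
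\item[(G)] $\cP=0$, $\cO=C^\infty(X)$, and $\cT$ is the Lie algebra of global vector fields.
\end{itemize}
Let $(A,W)$ be the stalk of $(\cO,\cT)$ at $x\in X$ in case (L), and $(\cO,\cT)$ itself in case (G). Let $\fm\subset A$ be the ideal of $x$. There are finitely many $f_s\in A$ and $\xi_s\in W$ with
\begin{equation}\label{frame}
\textstyle\sum_s\zeta(f_s)\xi_s=\zeta\quad(\zeta\in W),\qquad\sum_s\xi_s(f_s)=n.
\end{equation}
In case (L) take $t_i$ and $\partial_i=\partial/\partial t_i$ for a transverse chart centred at $x$. In case (G) embed $X$ in Euclidean space, and take the coordinate functions and the orthogonal projections of the coordinate fields.

In case (L), Hadamard's lemma gives $\fm=(t_1,\dots,t_n)$. Let $E=\sum t_i\partial_i$. Then
\begin{equation}\label{euler}
E+k\ \text{ is bijective on }\fm^r\text{ whenever }r+k>0,
\end{equation}
with inverse $g\mapsto\int_0^1\tau^{k-1}g(\tau t)\,d\tau$. The operator $\ad E$ acts on the coefficients of vector fields as $E-1$.

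\subsection{Cocycles are differential operators}
Let $\Delta\subset A\otimes A$ be the kernel of multiplication. It is generated by the elements $\ul g=1\otimes g-g\otimes1$. The bracket $\br\colon W\otimes W\to W$ satisfies
\begin{equation}\label{symbol}
\br(\ul g\,(a\otimes b))=a(g)b+b(g)a.
\end{equation}
The right side is $A$-bilinear. Hence $\br$ is $A$-linear on $\Delta(W\otimes W)$ and kills $\Delta^2(W\otimes W)$. By \eqref{frame}, $\sum_s\br(\ul{f_s}(h\xi_s\otimes b))=(n+1)hb$. So for any ideal $J\subset A$,
\begin{equation}\label{perfect}
\br(\Delta(JW\otimes JW))=J^2W.
\end{equation}

Let $c$ be a $2$-cocycle with trivial coefficients on the Lie algebra $\fl=JW$, viewed as a linear form on $\fl\otimes\fl$. Let $L_\zeta$ denote the diagonal adjoint action. The cocycle identity reads
\begin{equation}\label{cocycle}
c(L_\zeta m)=c(\zeta,\br m),\qquad\zeta\in\fl,\quad m\in\fl\otimes\fl.
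\end{equation}

\begin{lemma}\label{order}
The form $c$ vanishes on $\Delta^4(J^2W\otimes\fl)$.
\end{lemma}
\begin{proof}
Apply the cocycle identity to
\[
\ul g^{12}\,\ul{g_1}^{13}\,\ul{g_2}^{13}\,\ul{g_3}^{23}\,\ul{g_4}^{23}\,(a\otimes b\otimes e)\in\fl^{\otimes3},
\]
where the superscripts indicate the tensor factors. The terms which bracket the factors $1,3$ or $2,3$ vanish, because $\br$ kills $\Delta^2$. The remaining term is $c$ evaluated on $\ul{g_1}\cdots\ul{g_4}\,\bigl((a(g)b+b(g)a)\otimes e\bigr)$. Now use \eqref{perfect}.
\end{proof}

Consider the derivation $\cE=\sum_s\ul{f_s}\,(1\otimes\xi_s)$ of $A\otimes A$. By \eqref{frame} it induces an $A$-linear idempotent on $\Delta/\Delta^2$, whose image lies in the span of the $\ul{f_s}$. So $\Delta^k/\Delta^{k+1}$ is spanned by eigenvectors with eigenvalues $j=0,\dots,k$. Those with $j=k$ are $A$-combinations of monomials in the $\ul{f_s}$.

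For $h\in A$ define an operator on $W\otimes W$ by
\[
T_h=\textstyle\sum_s\bigl(L_{hf_s\xi_s}-L_{h\xi_s}\circ(f_s\otimes1)\bigr).
\]
The Leibniz rule and \eqref{frame} give
\begin{align*}
T_h(a\otimes b)&=-(n+1)ha\otimes b-a\otimes hb+\textstyle\sum_s\ul{f_s}\,(a\otimes[h\xi_s,b]),\\
T_h(\varphi m)&=\varphi\,T_hm+(1\otimes h)\,\cE(\varphi)\,m\qquad(\varphi\in A\otimes A).
\end{align*}
Let $h\in J$, and let $P=J'W\otimes\fl$ for an ideal $J'\subset J$. If $p\in P$ and $\varphi\in\Delta^k$ represents an eigenvector with eigenvalue $j$, it follows that
\begin{equation}\label{eigen}
T_h(\varphi p)\equiv(j-n-2)\,(h\otimes1)\,\varphi p\pmod{\Delta^{k+1}P}.
\end{equation}

\begin{prop}\label{H2}
We have $H^2(\fm W;\C)=0$ in case (L), and in case (G) if $n\geq2$. No continuity is assumed of the cochains.
\end{prop}
\begin{proof}
\emph{Case (L).} Take $J=\fm$, so that $\fl=\mathfrak{gl}_n\oplus\fm^2W$. We have $H^2(\mathfrak{gl}_n)=0$, and $\ad E$ is bijective on $\fm^2W$. After subtracting a coboundary we may therefore assume that $c(\mathfrak{gl}_n,\mathfrak{gl}_n)=0$ and $c(E,\fl)=0$. By \eqref{cocycle}, $c$ is then $L_E$-invariant.

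Let $\fp\subset\fl$ consist of the polynomial fields. If $\zeta\in\fp$ and $[E,\zeta]=k\zeta$, then $c(\zeta,(\ad E+k)\fl)=0$. By \eqref{euler}, $(\ad E+k)\fl$ is $\fl$ for $k\geq1$ and $\fm^2W$ for $k=0$. Hence $c(\fp,\fl)=0$. By \eqref{cocycle}, $c\circ T_{t_i}=0$ for every $i$.

Put $P_r=\fm^rW\otimes\fl$. We claim that, for $k\leq3$,
\[
c(\Delta^{k+1}P_r)=0\quad\Longrightarrow\quad c(\Delta^kP_{r+1})=0.
\]
It suffices to treat elements $(t_i\otimes1)\varphi p$, with $p\in P_r$ and $\varphi\in\Delta^k$ representing an eigenvector with eigenvalue $j$. If $j<k$, then $j\leq2<n+2$, and \eqref{eigen} applies. If $j=k$, we may take $\varphi$ to be a monomial in the $\ul{t_1},\dots,\ul{t_n}$, and $p=a\otimes g\zeta$ with $\zeta\in\fp$. Modulo $\Delta^{k+1}P_r$ we can replace $p$ by $ga\otimes\zeta$. The element then lies in $\fl\otimes\fp$, where $c$ vanishes. This proves the claim.

Lemma \ref{order} gives $c(\Delta^4P_2)=0$, so $c(P_6)=0$. Since $\fl=\fp+\fm^6W$, we get $c=0$.

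\emph{Case (G).} Let $c$ be a cocycle on $\fm W$. Let $J$ be the ideal of functions vanishing near $x$, so that $J^2=J$. Put
\[
P=JW\otimes JW,\qquad Z=\Delta P\cap\ker\br,\qquad T=T_1.
\]
For a given $m\in P$ we have $Tm=T_hm$, where $h\in J$ equals $1$ near the supports of the factors of $m$. The space $Z$ is stable under $f_s\otimes1$ and all $L_\zeta$. So $TZ\subset Z$, and $c(TZ)=0$ by \eqref{cocycle}.

By \eqref{eigen}, the operator $q(T)=\prod_{k=1}^3\prod_{j=0}^k(T+n+2-j)$ maps $\Delta P$ into $\Delta^4P$. For $m\in Z$, Lemma \ref{order} gives $q(0)c(m)=c(q(T)m)=0$. As $n\geq2$, we have $q(0)\neq0$. Hence $c(Z)=0$.

Thus $c=\lambda\circ\br$ on $\Delta P$ for a linear form $\lambda$ on $JW$. Extend $\lambda$ to $\fm W$ and subtract $\lambda\circ\br$ from $c$. Now $c(ga,b)=c(a,gb)$ for $a,b\in JW$. For $a,b,e\in JW$, the cocycle identity on $\ul g^{12}(a\otimes b\otimes e)$ becomes
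\[
c(a(g)b+b(g)a,e)=c(e(g)b,a)+c(e(g)a,b)=0.
\]
By \eqref{perfect}, $c(JW,JW)=0$. Since $JW$ is a perfect ideal of $\fm W$, the cocycle identity then gives $c(JW,\fm W)=0$. So $c$ descends to germs at $x$, and case (L) applies.
\end{proof}

\subsection{Comparison with de Rham cohomology}
For the rest of this section assume $n\geq2$ in case (G). Let $\cD$ be the ring, or sheaf of rings, of differential operators generated by $\cO$ and $\cT$. For a chain complex $C$ of left $\cD$-modules, let $\HH^i(C)$ denote the group of morphisms $C\to\cO[i]$ in the derived category.

Consider the Chevalley--Eilenberg complex $K=\cD\otimes\bigwedge_\C\cT$ and its quotient, the Spencer complex $\Sp=\cD\otimes_\cO\bigwedge_\cO\cT$. The latter is a locally projective resolution of $\cO$ \cite{Ri}. Let $K_+$ and $\Sp_+$ be their quotients by the degree zero term $\cD$. There is an exact sequence
\begin{equation}\label{N}
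0\to N\to K_+\xrightarrow{\ \pi\ }\Sp_+\to0,
\end{equation}
where $N$ lies in positive degrees and $H_i(N)=H_i(K)$ for $i\geq1$. Moreover,
\[
\HH^i(\cO)=H^i(X;\C),\qquad\HH^i(\Sp_+)=H^i(X;F_{-1}\Omega_X^\bullet).
\]

A local transverse volume form defines a cocycle $u\otimes\zeta\mapsto u(\dv\zeta)$ on $K_+$. For two volume forms these cocycles differ by $d\log$ of their ratio, which factors through $\Sp_+$. So their restrictions to $N$ glue to a morphism $\nu\colon N\to\cO[1]$, and the connecting homomorphism of \eqref{N} sends $\nu$ to $\pm c_1$. In case (G) we use a global positive density, and $c_1=0$.

\begin{prop}\label{kernel}
Every element of $\HH^2(N)$ has the form $\alpha\circ\nu$ with $\alpha\in H^1(X;\C)$. Consequently the kernel of $\pi^*\colon\HH^3(\Sp_+)\to\HH^3(K_+)$ is $c_1\cup H^1(X;\C)$.
\end{prop}
\begin{proof}
It suffices to show that $\nu$ induces an isomorphism $H_1(K)\cong\cO$ and that $\Hom_\cD(H_2(K),\cO)=0$. The first assertion then follows by truncating $N$, and the second from \eqref{N}. In case (L) we work on stalks.

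Let $\fk=\Delta(A\otimes W)$ be the kernel of the multiplication map $A\otimes W\to W$. It is a projective $A$-module, and a Lie algebra for the bracket which is $A$-linear in the first factor. We have $K=\cD\otimes_A\bigwedge_A(A\otimes W)$. Filter it by the order in $\cD$ plus the number of factors outside $\fk$. The associated graded complex is the Koszul complex of $W$ tensored with the Chevalley--Eilenberg complex $C_\bullet(\fk)$ over $A$. Hence $C_\bullet(\fk)\to K$ is a quasi-isomorphism of complexes of $A$-modules.

The proof of \eqref{perfect}, applied to $(A\otimes A,A\otimes W)$, shows that $[\fk,\fk]$ contains $\Delta^2(A\otimes W)$. Regard $\cE$ as an element of $\fk$. For $g\in A$ and $\zeta\in W$, equation \eqref{frame} gives
\[
\textstyle\sum_s[\ul g\,\xi_s,\ul{f_s}\,\zeta]\equiv n\,\ul g\,\zeta-\zeta(g)\,\cE\pmod{\Delta^2(A\otimes W)}.
\]
So $\cE$ generates $H_1(\fk)$ over $A$. Also $\nu(\ul g\,\zeta)=\zeta(g)$, whence $\nu(\cE)=n$. Thus $\nu\colon H_1(\fk)\to A$ is an isomorphism.

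Now $C_\bullet(\fk)$ is a complex of projective modules whose $H_0$ and $H_1$ are free. Therefore
\[
H_2(\fk)\otimes_AA/\fm=H_2(\fk\otimes_AA/\fm)=H_2(\fm W)=0
\]
by Proposition \ref{H2}. So the image of any $\cO$-linear map $H_2(K)\to\cO$ consists of functions vanishing at every point.
\end{proof}

\subsection{Taking the product into account}
We are now in case (L). Let $\widetilde K$ be the Chevalley--Eilenberg chain complex of $\cT$ with coefficients in $\cD\otimes\cO\otimes\cT[1]$. Define a chain map $\rho\colon\widetilde K\to K_+$ by
\begin{equation}\label{rho}
\rho(u\otimes a\otimes\zeta\otimes\omega)=u\otimes(a\zeta)\wedge\omega-ua\otimes\zeta\wedge\omega.
\end{equation}
It takes values in $N$. Hence its cone $K'$ maps onto $\Sp_+$.

\begin{prop}\label{injective}
The map $\HH^3(\Sp_+)\to\HH^3(K')$ is injective.
\end{prop}
\begin{proof}
An element of the kernel is the connecting image of a class in $\HH^2(N)$ which is killed by $\rho^*$. By Proposition \ref{kernel} this class is $\alpha\circ\nu$ for some $\alpha$. We show that $\alpha=0$.

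Let $0\to\cO\to\cO_\alpha\to\cO\to0$ be the locally split extension of $\cD$-modules classified by $\alpha$. For a $\cD$-module $Y$, morphisms $\widetilde K\to Y[1]$ are the same as $\cT$-equivariant maps $\cO\otimes\cT\to Y$. The morphism $\nu\rho$ corresponds to $(f,\zeta)\mapsto\zeta(f)$. Since $\alpha\nu\rho=0$, this pairing lifts to an equivariant pairing $\tilde b$ with values in $\cO_\alpha$.

Let $b$ be any equivariant $\cO$-valued pairing, defined near $x$. Its value $b_x$ at $x$ is invariant under $\fm W$. Take a transverse chart centred at $x$. Invariance under $E$ gives
\[
b_x(t_i,(\ad E+1)\zeta)=0,\qquad b_x((E-1)f,\partial_j)=0.
\]
By \eqref{euler}, $b_x(t_i,\zeta)$ depends only on $\zeta(x)$, and $b_x(f,\partial_j)$ depends only on $df(x)$. Invariance under $\mathfrak{gl}_n$ then provides a constant $\gamma$ with
\[
b_x(t_i,\zeta)=\gamma\,\zeta(t_i)(x),\qquad b_x(f,\partial_j)=\gamma\,\partial_jf(x).
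\]
If $t'$ is a second chart, with constant $\gamma'$, computing $b_x(t_i,\partial'_j)$ in both ways shows that $\gamma=\gamma'$. Also $b(1,\partial_1)=0$. So the function $b(t_1,\partial_1)$ is independent of the chart, and it is killed by every $\partial_j$.

Apply this to the two local components of $\tilde b$. The sections $\tilde b(t_1,\partial_1)$ glue to a horizontal section of $\cO_\alpha$ lifting $1$. Hence $\alpha=0$.
\end{proof}

\section{The obstruction to formality}\label{s:obstruction}

By Theorem \ref{jets}, it is enough to prove Theorems \ref{thmB} and \ref{thmC} for the algebras $\cV_B$. We keep the cases (L) and (G). In case (G) all sheaves are replaced by their global sections.

\subsection{Removing twists}
\begin{lemma}\label{iso}
Let $\cP$ be admissible, and let $B,B'$ be twists with $H=\nabla B$ and $H'=\nabla B'$. If $[H']=[H]$, then $\cV_B\cong\cV_{B'}$ as differential graded Gerstenhaber algebras. If $[H']\in\lambda[H]+c_1\cup H^1(X;\C)$ with $\lambda\in\C^\times$, then $\cV_B[1]\cong\cV_{B'}[1]$ as DGLA.
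\end{lemma}
\begin{proof}
The differential depends only on the image of $B$ in $\DR(\overline\cJ)$. For $\beta\in\Gamma(X;\Omega^1_X\otimes_{\cO_X}\cJ)$, the Gerstenhaber automorphism $\exp(\ad\beta)$ changes $B$ into $B-\nabla\beta$. With Lemma \ref{classes} this proves the first claim. Multiplication by $\lambda^{1-p}$ on $V^p(\cJ)$ preserves the bracket and changes $B$ into $\lambda B$.

It remains to realize $c_1\cup H^1(X;\C)$. Choose local frames $\vol_k$ of $\Omega^n_{X/\cP}$. Let $\dv_k$ be the divergence operator of $j^\infty\vol_k$ on $V(\cJ)$, extended $\Omega_X^\bullet$-linearly. It is a derivation of the Schouten bracket of degree $-1$ \cite{Ko}. It anticommutes with $\nabla$ and kills $V^0(\cJ)$. On overlaps,
\[
\dv_k-\dv_l=\pm\ad\bigl(j^\infty\log(\vol_k/\vol_l)\bigr).
\]
Since $\overline\cJ$ is fine, there are local sections $u_k$ of $\overline\cJ$ with $u_k-u_l=j^\infty\log(\vol_k/\vol_l)$. Then $\dv=\dv_k\mp\ad u_k$ and $\vartheta=\nabla u_k$ are globally defined. We have $[\nabla,\dv]=\pm\ad\vartheta$, and $\vartheta$ represents $\pm c_1$.

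Let $\alpha$ be a closed $1$-form and put $D=\alpha\wedge\dv$. This is a derivation of the bracket of degree zero. Because $\alpha\wedge\alpha=0$, the map $1+D$ is a Lie algebra automorphism with inverse $1-D$, and
\[
(1+D)(\nabla+\ad B)(1-D)=\nabla+\ad(B\pm\alpha\wedge\vartheta).\qedhere
\]
\end{proof}

This proves the ``if'' parts of Theorems \ref{thmB} and \ref{thmC}.

\subsection{Isomorphisms of the cohomology}
\begin{lemma}\label{pairs}
Let $(\phi_0,\phi_1)\colon(\cO,\cT)\to(\cO',\cT')$ be a pair of linear isomorphisms with $\phi_0(\zeta f)=\phi_1(\zeta)\phi_0(f)$. Then $\phi_0=\lambda\phi$, where $\lambda\in\C^\times$ and $\phi$ is an isomorphism of algebras, and $\phi_1(\zeta)=\phi\zeta\phi^{-1}$. In case (G), $\phi$ is induced by a diffeomorphism. In case (L) with $\cO'=\cO$, it is the identity.
\end{lemma}
\begin{proof}
The $\cT$-invariants are the constants, so $\lambda=\phi_0(1)$ is a nonzero constant. Put $\phi=\lambda^{-1}\phi_0$. For $f\in\cO$ let $u=\phi f\phi^{-1}$, and for $g\in\cO'$ let $R_g=ug-gu$.

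For every $\zeta\in\cT'$ the operator $u\circ\zeta$ lies in $\cT'$. Its Leibniz rule says that $R_g(\zeta h)+R_h(\zeta g)=0$. Replace $\zeta$ by $a\,\zeta(k)\,\zeta$. We find that $R_g(a\,\zeta(h)\,\zeta(k))$ is skew in $g,h$ and symmetric in $h,k$, so it is zero. By \eqref{frame}, the elements $\xi_s(f_s)^2$ generate the unit ideal. Hence $R_g=0$, and $u$ is multiplication by $u(1)=\phi(f)$. Thus $\phi$ is multiplicative.

Every isomorphism between algebras of smooth functions comes from a diffeomorphism. In case (L), $\phi$ preserves the maximal ideal of each stalk, and hence the value of each function at each point.
\end{proof}

\subsection{The class of a marked DGLA}
Call a DGLA $\fg$ \emph{marked} if $H^i(\fg)=0$ for $i<-1$ and we are given identifications $H^0(\fg)=\cT$ and $H^{-1}(\fg)=\cO$ compatible with the bracket. Put $\fh=\tau_{\leq0}\fg$, which maps onto $\cT$. Let $K_+(\fh)=\cD\otimes\Sym^{\geq1}(\fh[1])$, with the Chevalley--Eilenberg differential. There is an exact sequence
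\[
0\to M\to K_+(\fh)\to K_+\to0.
\]
The kernel of $\fh\to\cT$ has cohomology $\cO[1]$. By the Hochschild--Serre spectral sequence, $H_i(M)=0$ for $i<2$, and $H_2(M)$ is the module of $\cT$-coinvariants of $\cD\otimes\cO$. Therefore $\HH^2(M)=\Hom_\cT(\cO,\cO)$.

Let $\kappa(\fg)\in\HH^3(K_+)$ be the image of the identity of $\cO$ under the connecting homomorphism. It is invariant under quasi-isomorphisms which respect the markings. Rescaling the identification $H^{-1}(\fg)\to\cO$ rescales $\kappa(\fg)$ by the same factor.

\begin{lemma}\label{kappa}
Up to a universal sign, $\kappa(\cV_B[1])=\pi^*[H]$.
\end{lemma}
\begin{proof}
The complex $\DR(\cJ)$ is a resolution of $\cO$ by $\cD$-modules, with $\cO$ and $\cT$ acting through $j^\infty$. For $\fg=\cV_B[1]$ we have $\fh^{-1}=\cJ$ and
\[
\fh^0=\{\zeta+\beta:\ \zeta\in\cT,\ \beta\in\Omega^1_X\otimes_{\cO_X}\cJ,\ \nabla\beta+[B,\zeta]=0\}.
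\]
Define a unary cochain $\chi\colon\fh\to\DR(\cJ)$ by $\chi(f)=f$ and $\chi(\zeta+\beta)=\beta$. It gives a $\cD$-linear map $K_+(\fh)\to\DR(\cJ)$ of total degree two.

The brackets in $\fh$ are $[\zeta+\beta,f]=\zeta f$ and $[\zeta+\beta,\zeta'+\beta']=[\zeta,\zeta']+\zeta\beta'-\zeta'\beta$. So the binary part of the coboundary of $\chi$ vanishes. The unary part vanishes on $\fh^{-1}$ and sends $\zeta+\beta$ to $\pm\zeta(B)$.

Thus $\chi|_M$ is a cocycle representing the identity of $\cO$, and the coboundary of $\chi$ is pulled back from the cochain $\zeta\mapsto\pm\zeta(B)$ on $\Sp_+$. This cochain represents, up to sign, the image of the class of $B$ under $d\colon\cO_{X/\cP}/\C\to\Omega^{\geq1}_{X/\cP}[1]$. That image is $\pm[H]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2) and of Theorem \ref{thmC}]
Suppose $\cV_B[1]$ and $\cV_{B'}[1]$ are quasi-isomorphic. Apply Lemma \ref{pairs} to the induced isomorphism on $H^{-1}$ and $H^0$. In case (G), use the resulting diffeomorphism to identify the two manifolds; if $n=1$ there is nothing more to prove. The isomorphism is now the identity on $\cT$ and a scalar $\lambda$ on $\cO$. Lemma \ref{kappa} gives $\pi^*[H']=\lambda\pi^*[H]$. By Proposition \ref{kernel},
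\[
[H']-\lambda[H]\in c_1\cup H^1(X;\C),
\]
and this subspace is zero in case (G). If the quasi-isomorphism respects the products on cohomology, then $\lambda=1$. The statements on formality are the case $B'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Let $\cG$ be a sheaf of differential graded Gerstenhaber algebras with cohomology $V(\cO)$. Put $\fh=\tau_{\leq0}(\cG[1])$ and $\mathcal Z=\tau_{\leq0}\cG$. By the Leibniz rule, the product $\mathcal Z\otimes\fh\to\fh$ is $\fh$-equivariant, and so is the projection $\mathcal Z\to\cO$.

Let $\widetilde K(\cG)$ be the chain complex of $\fh$ with coefficients in $\cD\otimes\mathcal Z\otimes\fh[1]$. Formula \eqref{rho}, with $a\in\mathcal Z$ replaced by its image in $\cO$ in the second term, defines $\rho\colon\widetilde K(\cG)\to K_+(\fh)$. It is a chain map. Indeed, both of its terms come from equivariant maps of coefficients, and the only remaining terms of the differential, in which $a\zeta$ and $\zeta$ act on $\cD$, cancel.

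Let $K'(\cG)$ be the cone of $\rho$. It is functorial in $\cG$ and preserves quasi-isomorphisms. It maps onto $K'$. The kernel $M'$ of this map is the cone of $\widetilde M\to M$, where $\widetilde M=\ker(\widetilde K(\cG)\to\widetilde K)$. The homology of $\widetilde M$ starts in degree two, so $\HH^1(\widetilde M)=0$, and $\HH^2(M')\to\HH^2(M)$ is injective. Therefore the identity of $\cO$ has at most one lift to $\HH^2(M')$. When the lift exists, its connecting image $\kappa'(\cG)\in\HH^3(K')$ is invariant under quasi-isomorphisms which respect the markings.

For $\cG=\cV_B$ we have $\mathcal Z=\cO$, and the cochain $\chi$ of Lemma \ref{kappa} is $\cO$-linear. So $\chi\circ\rho=0$, and $\chi$ extends by zero to the cone. Hence the lift exists, and $\kappa'(\cV_B)$ is the image of $\pm[H]$ in $\HH^3(K')$.

By Lemma \ref{pairs}, a Gerstenhaber quasi-isomorphism between $\cV_B$ and $\cV_{B'}$ respects the markings. So $[H]$ and $[H']$ have the same image in $\HH^3(K')$. By Proposition \ref{injective} they are equal.
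\end{proof}

\section{Deformations of algebroid stacks}\label{s:def}

Let $\cP$ be admissible. The $2$-groupoid $\Def(\cS)(R)$ is that of \cite[Section 6]{BGNT}; deformations are understood to be given locally by bidifferential operators. We use three known results, none of which involves a complement to $\cP$.
\begin{enumerate}
\item There is a natural equivalence $\Def(\cS)(R)\cong\MC^2(\fg_\cS\otimes\fm_R)$ with the Deligne $2$-groupoid \cite[Theorem 6.4]{BGNT}, \cite{BGNT1}.
\item For a nilpotent DGLA $\fg$ with $\fg^i=0$ for $i\leq-2$, there is a natural equivalence $\MC^2(\fg)\cong\bicat\Pi_2(\Sigma(\fg))$ \cite[Theorem 3.7]{BGNT2}.
\item Quasi-isomorphic $L_\infty$-algebras give weakly equivalent simplicial sets $\Sigma(-\otimes\fm_R)$, naturally in $R$ \cite[Proposition 3.4]{BGNT2}.
\end{enumerate}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
Choose a twist $B$ with $\nabla B=H$, by Lemma \ref{classes}. By Theorems \ref{jets} and \ref{compare}, $\fg_\cS$ and $\fs(\cP)_H$ are $L_\infty$-quasi-isomorphic. Now apply (1), (2) and (3).
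\end{proof}

The same argument, with Lemma \ref{iso}, gives the following.

\begin{cor}\label{same}
Let $\cP$ be admissible. If $[\cS']\in\lambda[\cS]+c_1\cup H^1(X;\C)$ for some $\lambda\in\C^\times$, then $\Def(\cS)(R)\cong\Def(\cS')(R)$, naturally in $R$.
\end{cor}

\begin{remark}\label{surfaces}
Let $X$ be a compact complex surface with ample canonical bundle, and let $\cP$ be its complex structure. Then $H^3(X;F_{-1}\Omega_X^\bullet)=H^3(X;\C)$, and this equals $c_1\cup H^1(X;\C)$ by the hard Lefschetz theorem. So every gerbe on $X$ has a formal sheaf of DGLA, and its deformation functor is that of the trivial gerbe.

On the other hand, the exponential sequence shows that every element of $H^3(X;\mathbb Z)$ is the Dixmier--Douady class of a holomorphic gerbe. If $b_1(X)>0$, as for a product of two curves of genus at least two, there are gerbes with $[\cS]\neq0$. By Theorem \ref{thmB}(1), their Hochschild complexes are not formal as sheaves of homotopy Gerstenhaber algebras. On a complex torus $c_1=0$, and both kinds of formality hold exactly when $[\cS]=0$.
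\end{remark}

\begin{thebibliography}{99}

\bibitem{BSX} R.~Bandiera, M.~Sti\'enon, P.~Xu, \emph{Polyvector fields and polydifferential operators associated with Lie pairs}, arXiv:1901.04602.

\bibitem{BGNT} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Formality theorem for gerbes}, Adv. Math. 273 (2015); arXiv:1308.3951. Numbering follows the arXiv version.

\bibitem{BGNT1} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Deformations of gerbes on smooth manifolds}, in: $K$-theory and noncommutative geometry, Eur. Math. Soc., 2008.

\bibitem{BGNT2} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Deligne groupoid revisited}, Theory Appl. Categ. 30 (2015). Numbering as quoted in \cite{BGNT}.

\bibitem{CV} D.~Calaque, M.~Van den Bergh, \emph{Global formality at the $G_\infty$-level}, Mosc. Math. J. 10 (2010).

\bibitem{DL} M.~De Wilde, P.~Lecomte, \emph{Cohomology of the Lie algebra of smooth vector fields of a manifold, associated to the Lie derivative of smooth forms}, J. Math. Pures Appl. 62 (1983).

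\bibitem{DTT} V.~Dolgushev, D.~Tamarkin, B.~Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom. 1 (2007).

\bibitem{FZ} Y.~Fr\'egier, M.~Zambon, \emph{Simultaneous deformations and Poisson geometry}, arXiv:1202.2896.

\bibitem{GMS} M.~Gualtieri, M.~Matviichuk, G.~Scott, \emph{Deformation of Dirac structures via $L_\infty$ algebras}, arXiv:1702.08837.

\bibitem{Ko} J.-L.~Koszul, \emph{Crochet de Schouten--Nijenhuis et cohomologie}, Ast\'erisque, hors s\'erie (1985).

\bibitem{LSX} H.-Y.~Liao, M.~Sti\'enon, P.~Xu, \emph{Formality and Kontsevich--Duflo type theorems for Lie pairs}, arXiv:1605.09722.

\bibitem{Lo} M.~V.~Losik, \emph{On the cohomologies of infinite-dimensional Lie algebras of vector fields}, Funct. Anal. Appl. 4 (1970).

\bibitem{N} L.~Nirenberg, \emph{A complex Frobenius theorem}, Seminars on analytic functions I, Princeton, 1957.

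\bibitem{Ra} J.~H.~Rawnsley, \emph{On the cohomology groups of a polarisation and diagonal quantisation}, Trans. Amer. Math. Soc. 230 (1977).

\bibitem{Ri} G.~Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem{Ro} D.~Roytenberg, \emph{Quasi-Lie bialgebroids and twisted Poisson manifolds}, Lett. Math. Phys. 61 (2002).

\bibitem{Se} P.~\v Severa, \emph{On deformation quantization of Dirac structures}, arXiv:math/0511403.

\bibitem{PS} M.~E.~Shanks, L.~E.~Pursell, \emph{The Lie algebra of a smooth manifold}, Proc. Amer. Math. Soc. 5 (1954).

\bibitem{Sk} S.~Skryabin, \emph{Degree one cohomology for the Lie algebras of derivations}, Lobachevskii J. Math. 14 (2004).

\bibitem{V} Th.~Th.~Voronov, \emph{``Nonlinear pullbacks'' of functions and $L_\infty$-morphisms for homotopy Poisson structures}, arXiv:1409.6475.

\end{thebibliography}

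\end{document}
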